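\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\Lip}{\mathrm{Lip}_0}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Daugavet points in Lipschitz-free spaces]{A short proof of the characterization of Daugavet points in Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung and Rueda Zoca proved that, for a compact metric space $M$, the Daugavet points of $\F(M)$ are the unit vectors at distance two from all denting points of the unit ball, and they described the molecules with this property in metric terms. We give a short proof of both statements, which uses two explicit Lipschitz functions and no earlier result on the extremal structure of $\F(M)$. One application of Ekeland's variational principle then gives Veeorg's extension of the first statement to all metric spaces.
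\end{abstract}

\subjclass[2020]{Primary 46B04; Secondary 46B20}
\keywords{Lipschitz-free spaces; Daugavet points; denting points; $\Delta$-points}

\maketitle

\section{Introduction}

A Banach space $X$ has the \textit{Daugavet property} when $\|I+T\|=1+\|T\|$ for all rank-one operators $T$ on $X$. By \cite{kssw}, this can be read off from the slices of the unit ball, one unit vector at a time. The resulting pointwise notions were introduced in \cite{ahlp}. An element $x\in S_X$ is called
\begin{itemize}
\item a \textit{Daugavet point} if $\sup_{y\in S}\|x-y\|=2$ for all slices $S$ of $B_X$;
\item a \textit{$\Delta$-point} if the same holds for all slices $S$ that contain $x$.
\end{itemize}

A Daugavet point is always at distance two from the denting points of $B_X$. Jung and Rueda Zoca showed that the converse holds in Lipschitz-free spaces over compact metric spaces (see Section \ref{sect:notation} for the notation).

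\begin{theorem}[{\cite[Theorem 3.2]{jrz}}]\label{theo:main}
Let $M$ be a compact metric space. For $\mu\in S_{\F(M)}$, the following are equivalent:
\begin{enumerate}
\item $\mu$ is a Daugavet point.
\item $\|\mu-\nu\|=2$ for all denting points $\nu$ of $B_{\F(M)}$.
\end{enumerate}
When $\mu$ is a molecule $m_{x,y}$, they are also equivalent to:
\begin{enumerate}
\item[(3)] Whenever $u,v\in M$ and $[u,v]=\{u,v\}$,
$$d(x,y)+d(u,v)\leq\min\{d(x,u)+d(y,v),\,d(x,v)+d(y,u)\}.$$
\end{enumerate}
\end{theorem}

The original proof combines an estimate for molecules with close endpoints \cite[Theorem 2.6]{jrz} with results from five other papers. These are the attainment of the norm of a non-local function at a strongly exposed molecule \cite{cgmr}, three theorems on extreme, preserved extreme and denting points \cite{appp,ag,gppr}, and a criterion for sums of molecules \cite{ar}. Veeorg \cite[Theorem 2.1]{v} later proved (1)$\Leftrightarrow$(2) for every metric space. Her proof builds a denting point by successive approximations and runs a separate subdivision process inside a slice. It still relies on \cite[Theorem 2.6]{jrz} and on the metric description of denting points in \cite[Theorem 2.6]{gppr}.

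The aim of this note is to prove Theorem \ref{theo:main} directly from the duality $\F(M)^*=\Lip(M)$. In Section \ref{sect:notation}, a single truncation of a Lipschitz function gives both distance estimates that we need (Lemma \ref{lemma:far}). In Section \ref{sect:daugavet}, a second explicit function gives the denting points (Lemma \ref{lemma:dent}), and the theorem follows by choosing a shortest molecule. The statements of the two lemmas are known. The simplification lies in their proofs and in the fact that nothing more is needed. The rest of the note is not used for Theorem \ref{theo:main}: we remove compactness from (1)$\Leftrightarrow$(2) in Corollary \ref{coro:general}, and in Section \ref{sect:delta} we recover the sufficient condition for $\Delta$-points of \cite{jrz}.

\section{Notation and preliminary results}\label{sect:notation}

All Banach spaces are real, and $B_X$ and $S_X$ are the closed unit ball and the unit sphere of $X$. A \textit{slice} of $B_X$ is a non-empty set of the form $\{x\in B_X: x^*(x)>\lambda\}$ with $x^*\in X^*$ and $\lambda\in\mathbb R$. A \textit{denting point} of $B_X$ is a point that lies in slices of arbitrarily small diameter.

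Let $(M,d)$ be a metric space with a base point $0$. The \textit{segment} between $u,v\in M$ is $[u,v]:=\{z\in M: d(u,z)+d(z,v)=d(u,v)\}$. The space $\Lip(M)$ consists of the real Lipschitz functions vanishing at $0$, normed by the Lipschitz constant. The \textit{Lipschitz-free space} $\F(M)$ is the closed linear span in $\Lip(M)^*$ of the evaluations $\delta_x$, $x\in M$. We have $\F(M)^*=\Lip(M)$ and $\|\delta_x-\delta_y\|=d(x,y)$; see \cite{weaver}. We let every Lipschitz function $f$ act on $\F(M)$ through $f-f(0)$, so that $\langle f,\delta_x\rangle=f(x)-f(0)$.

The \textit{molecules} are the unit vectors
$$m_{x,y}:=\frac{\delta_x-\delta_y}{d(x,y)},\qquad x\neq y.$$
They form a symmetric set which norms $\Lip(M)$, so their closed convex hull is $B_{\F(M)}$ by the Hahn--Banach theorem. In particular, every slice of $B_{\F(M)}$ contains a molecule.

Part (a) of the next lemma is \cite[Theorem 2.6]{jrz}, and part (b) is contained in \cite[Theorem 2.4]{ar} and in \cite[Lemma 1.2]{v}. For $f=d(\cdot,y)$, the function \eqref{eq:g} below is the one used by Veeorg in the latter result. We observe that, with a general $f$, it proves (a) as well.

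\begin{lemma}\label{lemma:far}
Let $M$ be a metric space.
\begin{enumerate}
\item[(a)] If $\mu\in\F(M)$ and $0<d(u_n,v_n)\to0$, then $\|\mu-m_{u_n,v_n}\|\to\|\mu\|+1$.
\item[(b)] For $x\neq y$ and $u\neq v$, we have $\|m_{x,y}-m_{u,v}\|=2$ if and only if
\begin{equation}\label{eq:four}
d(x,y)+d(u,v)\leq d(x,u)+d(y,v).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Given $u\neq v$ and a $1$-Lipschitz function $f$, put
\begin{equation}\label{eq:g}
g(z):=\min\{f(z),\ f(v)-d(u,v)+d(z,u)\}.
\end{equation}
Then $g$ is $1$-Lipschitz, $g(v)=f(v)$ and $g(u)=f(v)-d(u,v)$. Hence
\begin{equation}\label{eq:lower}
\|\mu-m_{u,v}\|\geq\langle g,\mu\rangle+1\qquad\text{for all }\mu\in\F(M).
\end{equation}

(a) By density we may assume that $\mu=\sum_{i=1}^k a_i\delta_{x_i}$. Choose $f$ with $\langle f,\mu\rangle=\|\mu\|$. Since $f(z)\leq f(v)+d(u,v)+d(z,u)$ for all $z$, we have $0\leq f-g\leq 2d(u,v)$. So \eqref{eq:lower} gives
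$$\|\mu\|+1\geq\|\mu-m_{u,v}\|\geq\|\mu\|+1-2d(u,v)\sum_{i=1}^k|a_i|.$$

(b) Assume \eqref{eq:four} and take $f=d(\cdot,y)$. Then $g(x)=d(x,y)$ and $g(y)\leq0$, so \eqref{eq:lower} gives $\|m_{x,y}-m_{u,v}\|\geq2$. Conversely, if this norm is $2$, then some $1$-Lipschitz $h$ satisfies $h(x)-h(y)=d(x,y)$ and $h(v)-h(u)=d(u,v)$. Adding these equalities gives \eqref{eq:four}.
\end{proof}

\section{Daugavet points}\label{sect:daugavet}

We first need a supply of denting points. Consider the following condition on a pair $u\neq v$ in $M$:
\begin{equation}\tag{$*$}\label{eq:star}
\begin{gathered}
\text{for each $r>0$ there is $t>0$ such that}\\
d(u,z)+d(z,v)\geq d(u,v)+t\quad\text{whenever }d(z,u)\geq r\text{ and }d(z,v)\geq r.
\end{gathered}
\end{equation}
If $M$ is compact and $[u,v]=\{u,v\}$, then \eqref{eq:star} holds, because $d(u,\cdot)+d(\cdot,v)-d(u,v)$ is continuous and positive on the compact set of such points $z$.

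The next lemma is one half of \cite[Theorem 2.6]{gppr}. From the proof given there we borrow the idea of a function with a small jump between two balls, and the estimate for the distance between nearby molecules. That proof averages a McShane extension with a second auxiliary function, and then uses a lemma on diameters of slices. Here one explicit function and one convex inequality suffice.

\begin{lemma}\label{lemma:dent}
If $u\neq v$ satisfy \eqref{eq:star}, then $m_{u,v}$ is a denting point of $B_{\F(M)}$.
\end{lemma}

\begin{proof}
Rescaling the metric, we may assume that $d(u,v)=1$. Fix $0<r<1/4$, take $t$ from \eqref{eq:star}, and let $U$ and $V$ be the open balls of radius $r$ about $u$ and $v$. The $1$-Lipschitz functions
$$g:=d(\cdot,v),\qquad h:=\max\{g,\ 1+t-d(\cdot,u)\}$$
satisfy $g\leq h\leq g+t$, and by \eqref{eq:star} they agree outside $U\cup V$. Let $f:=h$ on $U$ and $f:=g$ elsewhere. Then
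$$g\leq f\leq h,\qquad f=g\text{ outside }U,\qquad f=h\text{ outside }V,\qquad f(u)-f(v)=1+t.$$

Let $p\neq q$. If $p\notin U$, then $f(p)-f(q)\leq g(p)-g(q)$. If $q\notin V$, then $f(p)-f(q)\leq h(p)-h(q)$. In both cases
$$\frac{f(p)-f(q)}{d(p,q)}\leq1\qquad\text{and}\qquad\|m_{p,q}-m_{u,v}\|\leq2.$$
If $p\in U$ and $q\in V$, then $|d(p,q)-1|<2r$ and $f(p)-f(q)\leq g(p)+t-g(q)$. Hence
$$\frac{f(p)-f(q)}{d(p,q)}\leq1+\frac{t}{1-2r}\leq1+t+4rt$$
and, comparing both molecules with $\delta_p-\delta_q$,
$$\|m_{p,q}-m_{u,v}\|\leq|1-d(p,q)|+d(p,u)+d(q,v)\leq4r.$$
Thus $f$ is Lipschitz, and every molecule $\nu$ satisfies
$$\langle f,\nu\rangle+\frac t2\,\|\nu-m_{u,v}\|\leq1+t+6rt.$$
The left-hand side is convex and continuous in $\nu$, so the inequality holds on all of $B_{\F(M)}$. Therefore the slice $\{\nu\in B_{\F(M)}:\langle f,\nu\rangle>1+t-rt\}$, which contains $m_{u,v}$, lies within distance $14r$ of $m_{u,v}$. As $r$ can be arbitrarily small, we are done.
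\end{proof}

We can now prove the theorem. The device of splitting a shortest pair goes back to \cite[Proposition 2.8]{ikw}; see also \cite[Lemma 3.13]{cgmr}.

\begin{proof}[Proof of Theorem \ref{theo:main}]
We show that (1) and (2) are equivalent to:
\begin{enumerate}
\item[(2$'$)] $\|\mu-m_{u,v}\|=2$ whenever $u\neq v$ and $[u,v]=\{u,v\}$.
\end{enumerate}
This is enough. Indeed, for $\mu=m_{x,y}$, Lemma \ref{lemma:far}(b) applied to $(u,v)$ and to $(v,u)$ turns (2$'$) into (3); for $u=v$, (3) is just the triangle inequality.

(1)$\Rightarrow$(2). A denting point $\nu$ lies in a slice of diameter less than any given $\eps>0$, so $\|\mu-\nu\|\geq2-\eps$.

(2)$\Rightarrow$(2$'$). By compactness such a pair satisfies \eqref{eq:star}, so Lemma \ref{lemma:dent} applies.

(2$'$)$\Rightarrow$(1). Let $S=\{\nu\in B_{\F(M)}:\langle f,\nu\rangle>\lambda\}$ be a slice, and let $c>\lambda$ be the value of $f$ at some molecule of $S$. The set
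$$P:=\{(p,q)\in M\times M: p\neq q,\ f(p)-f(q)\geq c\,d(p,q)\}$$
is non-empty, and $m_{p,q}\in S$ for all $(p,q)\in P$. If $\inf_P d=0$, then Lemma \ref{lemma:far}(a) gives $\sup_{\nu\in S}\|\mu-\nu\|=2$. Otherwise $P$ is closed in $M\times M$, so $d$ attains its minimum on $P$ at some pair $(u,v)$. If there were a point $z\in[u,v]\setminus\{u,v\}$, then
$$\bigl(f(u)-f(z)\bigr)+\bigl(f(z)-f(v)\bigr)\geq c\,d(u,z)+c\,d(z,v),$$
so one of the strictly shorter pairs $(u,z)$ and $(z,v)$ would belong to $P$. Hence $[u,v]=\{u,v\}$, and by (2$'$) the element $m_{u,v}$ of $S$ is at distance $2$ from $\mu$.
\end{proof}

Without compactness a shortest pair need not exist. We replace it by means of Ekeland's variational principle \cite{ekeland}, in the following form. \textit{Let $\Phi$ be a continuous function, bounded above, on a complete metric space $(Q,\varrho)$, let $w_0\in Q$ and let $\eps>0$. Then there is $w\in Q$ with $\Phi(w)\geq\Phi(w_0)$ and $\Phi\leq\Phi(w)+\eps\varrho(\cdot,w)$ on $Q$.} This gives a short proof of the next statement, which is essentially due to Veeorg (see \cite[Section 2]{v} and \cite[Proposition 2.7]{v2}).

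\begin{proposition}\label{prop:ekeland}
Let $M$ be complete, let $S$ be a slice of $B_{\F(M)}$, and suppose that $\theta:=\inf\{d(p,q):m_{p,q}\in S\}>0$. Then $S$ contains a denting point of $B_{\F(M)}$.
\end{proposition}

\begin{proof}
Write $S=\{\nu\in B_{\F(M)}:\langle f,\nu\rangle>\lambda\}$. Choose $\eps>0$ so small that
$$\Phi(p,q):=\langle f,m_{p,q}\rangle-2\eps\,d(p,q)$$
exceeds $\lambda$ at some pair. This pair belongs to $Q:=\{(p,q):d(p,q)\geq\theta\}$, which is complete for the sum metric. Ekeland's principle gives $(u,v)\in Q$ with $\beta:=\Phi(u,v)>\lambda$, so that $m_{u,v}\in S$, and
$$\Phi(p,q)\leq\beta+\eps\bigl(d(p,u)+d(q,v)\bigr)$$
on $Q$. The same inequality holds when $0<d(p,q)<\theta$, since then $\Phi(p,q)\leq\lambda$.

Let $z\in M\setminus\{u,v\}$, $a:=d(u,z)$ and $b:=d(z,v)$. For the pairs $(u,z)$ and $(z,v)$ we obtain
$$f(u)-f(z)\leq a(\beta+2\eps a+\eps b),\qquad f(z)-f(v)\leq b(\beta+2\eps b+\eps a).$$
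Put $\varphi(s):=\beta s+2\eps s^2$, so that $f(u)-f(v)=\varphi(d(u,v))$. Adding the two inequalities gives
$$\varphi(a+b)\geq\varphi(d(u,v))+2\eps ab.$$
If $a,b\geq r$, then the last term is at least $2\eps r^2$, so the continuity of $\varphi$ keeps $a+b$ bounded away from $d(u,v)$. Thus \eqref{eq:star} holds, and $m_{u,v}$ is a denting point by Lemma \ref{lemma:dent}.
\end{proof}

\begin{corollary}[{\cite[Theorem 2.1, (i)$\Leftrightarrow$(ii)]{v}}]\label{coro:general}
Conditions {\rm(1)} and {\rm(2)} of Theorem \ref{theo:main} are equivalent for every metric space $M$.
\end{corollary}

\begin{proof}
The proof of (1)$\Rightarrow$(2) did not use compactness. For the converse we may assume that $M$ is complete, since $M$ and its completion have the same free space. By Proposition \ref{prop:ekeland}, each slice contains either a denting point or molecules $m_{p,q}$ with $d(p,q)$ arbitrarily small. Apply (2) in the first case and Lemma \ref{lemma:far}(a) in the second.
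\end{proof}

\section{$\Delta$-points}\label{sect:delta}

Following \cite{jrz}, call two points $x\neq y$ \textit{connectable} if, for each $L>d(x,y)$, some $1$-Lipschitz curve $\gamma\colon[0,L]\to M$ runs from $y$ to $x$. Lemma \ref{lemma:far} also yields the sufficient condition for $\Delta$-points from that paper, with a partition of the curve in place of differentiation along it.

\begin{proposition}[{\cite[Proposition 4.2]{jrz}}]
In any metric space, connectable points $x\neq y$ give a $\Delta$-point $m_{x,y}$.
\end{proposition}

\begin{proof}
Let $S$ be a slice containing $m_{x,y}$. Choose $L>d(x,y)$ so that $(\delta_x-\delta_y)/\ell\in S$ for all $\ell\in[d(x,y),L]$, and take $\gamma$ as above. Given $n$, put $z_i:=\gamma(iL/n)$ for $0\leq i\leq n$ and $\ell:=\sum_{i=1}^n d(z_i,z_{i-1})\in[d(x,y),L]$. Then
$$\frac{\delta_x-\delta_y}{\ell}=\sum_{i:\,z_i\neq z_{i-1}}\frac{d(z_i,z_{i-1})}{\ell}\,m_{z_i,z_{i-1}}$$
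is a convex combination that lies in $S$, so one of these molecules lies in $S$. Its endpoints are at distance at most $L/n$. Let $n\to\infty$ and apply Lemma \ref{lemma:far}(a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahlp} T.~A.~Abrahamsen, R.~Haller, V.~Lima and K.~Pirk, \textit{Delta- and Daugavet-points in Banach spaces}, Proc. Edinb. Math. Soc. \textbf{63} (2020), 475--496.

\bibitem{ag} R.~J.~Aliaga and A.~J.~Guirao, \textit{On the preserved extremal structure of Lipschitz-free spaces}, Studia Math. \textbf{245} (2019), 1--14.

\bibitem{appp} R.~J.~Aliaga, E.~Perneck\'a, C.~Petitjean and A.~Proch\'azka, \textit{Supports in Lipschitz-free spaces and applications to extremal structure}, J. Math. Anal. Appl. \textbf{489} (2020), article 124128.

\bibitem{ar} R.~J.~Aliaga and A.~Rueda Zoca, \textit{Points of differentiability of the norm in Lipschitz-free spaces}, J. Math. Anal. Appl. \textbf{489} (2020), article 124171.

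\bibitem{cgmr} R.~Chiclana, L.~Garc\'ia-Lirola, M.~Mart\'in and A.~Rueda Zoca, \textit{Examples and applications of the density of strongly norm attaining Lipschitz maps}, Rev. Mat. Iberoam. \textbf{37} (2021), 1917--1951.

\bibitem{ekeland} I.~Ekeland, \textit{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem{gppr} L.~Garc\'ia-Lirola, C.~Petitjean, A.~Proch\'azka and A.~Rueda Zoca, \textit{Extremal structure and duality of Lipschitz free spaces}, Mediterr. J. Math. \textbf{15} (2018), article 69.

\bibitem{ikw} Y.~Ivakhno, V.~Kadets and D.~Werner, \textit{The Daugavet property for spaces of Lipschitz functions}, Math. Scand. \textbf{101} (2007), 261--279.

\bibitem{jrz} M.~Jung and A.~Rueda Zoca, \textit{Daugavet points and $\Delta$-points in Lipschitz-free spaces}, Studia Math. \textbf{265} (2022), 37--55; arXiv:2010.09357.

\bibitem{kssw} V.~Kadets, R.~V.~Shvidkoy, G.~G.~Sirotkin and D.~Werner, \textit{Banach spaces with the Daugavet property}, Trans. Amer. Math. Soc. \textbf{352} (2000), 855--873.

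\bibitem{v} T.~Veeorg, \textit{Characterizations of Daugavet points and delta-points in Lipschitz-free spaces}, Studia Math. \textbf{268} (2023), 213--233; arXiv:2111.14393.

\bibitem{v2} T.~Veeorg, \textit{Daugavet- and Delta-points in spaces of Lipschitz functions}, arXiv:2206.03475.

\bibitem{weaver} N.~Weaver, \textit{Lipschitz algebras}, 2nd ed., World Scientific, 2018.

\end{thebibliography}

\end{document}
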